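\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\svssyt}{SV}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\area}{area}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
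\numberwithin{equation}{section}

\begin{document}
\title[Delayed RSK and Hecke insertion]{Delayed RSK and the limit shape of Hecke insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ordinary dual RSK produces semistandard set-valued tableaux when its $i$-th row is stopped $i-1$ steps early. The resulting bijection is a crystal isomorphism, has the same target as Hecke insertion, and satisfies an analog of Greene's theorem. It follows that the whole growth process of Hecke insertion is distributed as a diagonal section of the growth process of RSK. We use this to determine the limit shape of the Plancherel--Hecke measure of Thomas and Yong in every regime. In the critical regime, the limit consists of the points $(x,y)$ for which two discs of areas $1-x$ and $1-y$, placed a fixed distance apart, cover area more than $1$. We also obtain a spherical analog for symmetric Grothendieck polynomials, and a bijective proof of the identity between the oriented swap process and last passage percolation.
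\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Robinson--Schensted--Knuth (RSK) correspondence sends a word to a pair of tableaux of the same shape. It is the combinatorial source of the Pieri and Cauchy identities for Schur functions, and hence of much of the Schubert calculus of Grassmannians. C.~Greene~\cite{Greene74} showed that every row length of this shape can be read off from the increasing subsequences of the word. For a long random word the shape is nearly deterministic: B.~Logan--L.~Shepp~\cite{LS77} and A.~Vershik--S.~Kerov~\cite{VK77} found the limit for permutations, and P.~Biane~\cite{Biane01} found it for words in a growing alphabet.

In the K-theory of Grassmannians, Schur functions give way to the symmetric Grothendieck polynomials $\G_\lambda$, which enumerate set-valued tableaux~\cite{Buch02}. The role of RSK is played by Hecke insertion~\cite{BKSTY08}, whose output is an increasing tableau together with a set-valued tableau. C.~Monical--O.~Pechenik--T.~Scrimshaw~\cite{MPS21} gave set-valued tableaux the structure of an $\fsl_n$-crystal, and observed that the crystal operators act nonlocally on the input of Hecke insertion. Later work has related Hecke insertion to square root crystals instead~\cite{MTY25} (see also~\cite{MS26}). No analog of Greene's theorem is known for its shape beyond the first row and column.

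H.~Thomas--A.~Yong~\cite{TY11} asked for the K-theoretic counterpart of the limit shape theorem. They introduced the Plancherel--Hecke measure, which is the distribution of the shape when a uniformly random word of length $n$ in $q$ letters is Hecke inserted. They conjectured that the limit is the Logan--Shepp--Vershik--Kerov curve when $q$ grows faster than $\sqrt n$ and a staircase when $q$ grows more slowly, with a transition when $q$ has order $\sqrt n$. Their paper, with its appendix by A.~Yong--O.~Zeitouni, treats the slow regime and the length of the first row. To our knowledge, the shape in the other two regimes has remained open.

Our aim is to answer this question by replacing Hecke insertion with a bijection that is adapted to the crystal of~\cite{MPS21}. Run dual RSK for $q$ steps in the first row, for $q-1$ steps in the second row, and so on. Some letters have then been bumped from one row and not yet inserted into the next. We show that the rows, together with these waiting letters, form a set-valued tableau. This \defn{delayed RSK} is a bijection with the same target as Hecke insertion (Theorem~\ref{thm:bijection}) and a crystal isomorphism (Theorem~\ref{thm:crystal}). As a result, we get a Greene theorem for Hecke insertion in distribution (Corollary~\ref{cor:law}): jointly for all rows and all times, the $i$-th row of the Hecke shape behaves as the $i$-th row of the dual RSK shape of the subword of letters at most $q+1-i$.

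Our main result (Theorem~\ref{thm:discs}) is the following consequence. Suppose that $n/q^2 \to \tau$. Take two discs of areas $1-x$ and $1-y$ whose centers are $\sqrt{\tau/\pi}$ apart. Then the Plancherel--Hecke shape, divided by $q$, converges to the region
\[
\bigl\{ (x,y) \in (0,1)^2 \bigm| \text{the union of the two discs has area more than } 1 \bigr\}.
\]
This region becomes the full staircase exactly at $\tau = 2$. We also confirm the Thomas--Yong conjecture for $q \gg \sqrt n$ (Theorem~\ref{thm:regimes}). For the measure with weights $\G_\lambda(z,\dotsc,z)$ times the number of increasing tableaux of shape $\lambda$, the discs are replaced by caps on a sphere (Theorem~\ref{thm:caps}). This is a K-theoretic version of the skew Howe limit shapes of, \textit{e.g.},~\cite{NPS24}.

We now describe the earlier work that is closest to ours. The idea of viewing a Grothendieck random partition as a diagonal section of a Schur process is due to S.~Gavrilova--L.~Petrov~\cite{GP24}. They used it to find limit shapes for a different measure, given by a product of two Grothendieck polynomials, and for the opposite sign of the K-theory parameter. Dual Grothendieck polynomials were related to last passage percolation by D.~Yeliussizov~\cite{Yel20}. Our bijection is a dynamic form of the uncrowding of~\cite[Sec.~6]{Buch02}, which underlies C.~Lenart's Schur expansion of $\G_\lambda$~\cite{Lenart00} and its crystal proof in~\cite{MPS21}. The asymptotics of ordinary RSK that we need are known~\cite{Biane01,BF14,Johansson01}; we rederive them briefly because the discs come out of the derivation.

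Restricting Corollary~\ref{cor:law} to the outer corners of the staircase identifies the last swap times of the oriented swap process~\cite{AHR09} with last passage times. This identity was conjectured by E.~Bisi--F.~Cunden--S.~Gibbons--D.~Romik~\cite{BCGR22} and proved by L.~Zhang~\cite{Zhang23}, following~\cite{BGR22}. We give a short bijective proof.

Two limitations should be stated. Delayed RSK and Hecke insertion agree in distribution, but not word by word. We also do not obtain limit shapes for general K-theoretic Littlewood--Richardson coefficients, or solve the jeu de taquin problem of~\cite{MPS21}.

This paper is organized as follows.
In Section~\ref{sec:background}, we fix notation and recall the two insertion algorithms.
In Section~\ref{sec:delayed}, we construct delayed RSK and compare it with Hecke insertion.
Section~\ref{sec:limit} contains the limit shape theorems.
In Section~\ref{sec:swap}, we treat the oriented swap process and pose some problems.

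\section{Background}
\label{sec:background}

Write $[n] = \{1,\dotsc,n\}$. We use English convention for Young diagrams, so $(i,j)$ is the box in row $i$ and column $j$. The conjugate of $\lambda$ is $\lambda'$.

\subsection{Set-valued and increasing tableaux}

A \defn{semistandard set-valued tableau} fills each box of $\lambda$ with a finite nonempty set of positive integers, so that any choice of one entry per box is semistandard. Let $\svssyt^n(\lambda)$ be the set of those with entries in $[n]$. Taking the K-theory parameter to be $1$, the \defn{symmetric Grothendieck polynomial} is
\[
\G_\lambda(x_1,\dotsc,x_n) = \sum_{Q \in \svssyt^n(\lambda)} x^{\wt(Q)},
\]
where $\wt(Q)_t$ is the number of boxes containing $t$.

For $Q \in \svssyt^n(\lambda)$, let $\lambda^{(t)}(Q)$ be the set of boxes whose smallest entry is at most $t$. Put $v_i^{(t)} = 1$ if some box of row $i$ contains $t$ as an entry other than its smallest, and $v_i^{(t)} = 0$ otherwise. This identifies $\svssyt^n(\lambda)$ with the set of chains of partitions $\emptyset = \lambda^{(0)} \subseteq \dots \subseteq \lambda^{(n)} = \lambda$ and markings $v_i^{(t)} \in \{0,1\}$ such that
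\begin{equation}
\label{eq:marked}
\lambda^{(t)}_{i+1} + v_i^{(t)} \leq \lambda_i^{(t-1)} \qquad \text{for all } i \geq 1 \text{ and } t \in [n].
\end{equation}
To recover $Q$, place $t$ in each box of $\lambda^{(t)}/\lambda^{(t-1)}$, and also in the last box of row $i$ of $\lambda^{(t-1)}$ whenever $v_i^{(t)} = 1$. These are the marked Gelfand--Tsetlin patterns of~\cite[Sec.~4]{MPS21}.

Words in the alphabet $[n]$ form an $\fsl_n$-crystal under the signature rule, and Schensted insertion commutes with the crystal operators $e_j, f_j$; see, \textit{e.g.},~\cite[Ch.~8]{BS17}. For $Q \in \svssyt^n(\lambda)$, let $R_i$ be the weakly increasing word of smallest entries of the boxes in row $i$. Let $D_i$ list the other entries of that row in decreasing order. Define
\[
\rd(Q) = \cdots D_3 R_3 \, D_2 R_2 \, D_1 R_1 .
\]
The sequence of factors $D_i, R_i$ determines $Q$. By~\cite[Sec.~3]{MPS21}, the crystal $\svssyt^n(\lambda)$ embeds in the tensor product of its rows, and the map sending row $i$ to the hook-shaped tableau with reading word $D_iR_i$ commutes with the crystal operators. Thus, the crystal operators on $Q$ are computed by acting on $\rd(Q)$ while keeping the lengths of the factors fixed.

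An \defn{increasing tableau} has one integer in each box, and its rows and columns strictly increase. Let $\Inc^q(\lambda)$ be the set of those of shape $\lambda$ with entries in $[q]$. They correspond to chains of $q$ steps from $\emptyset$ to $\lambda$ in which each step adds at most one box to each row and to each column. If $\Inc^q(\lambda)$ is nonempty, then $\lambda$ lies inside the staircase $(q,q-1,\dotsc,1)$. Set
\[
\TT_{n,q} = \bigsqcup_\lambda \Inc^q(\lambda) \times \svssyt^n(\lambda).
\]

\subsection{Hecke insertion}

Let $\Mat_{n,q}$ be the set of $n \times q$ matrices with entries in $\{0,1\}$. We regard row $t$ of $M \in \Mat_{n,q}$ as a subset $A_t \subseteq [q]$ and column $m$ as a subset $C_m \subseteq [n]$. Both are written as decreasing words. A word of length $n$ in the alphabet $[q]$ is the same as a matrix with exactly one $1$ in each row.

The \defn{Demazure product} of a word in $[q]$ is the permutation in $S_{q+1}$ obtained from the identity by reading the word from left to right and, for each letter $m$, exchanging the entries in positions $m$ and $m+1$ if they are in increasing order. The \defn{row reading word} of a tableau lists its rows from bottom to top. We need only the following properties of Hecke (column) insertion.

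\begin{thm}[{\cite[Sec.~3]{BKSTY08}; see also~\cite[Sec.~5]{MPS21}}]
\label{thm:hecke}
Hecke insertion of $A_1 A_2 \cdots A_n$ is a bijection $H \colon \Mat_{n,q} \to \TT_{n,q}$. If $H(M) = (P,Q)$, then the following hold for all $t \in [n]$.
\begin{enumerate}
\item We have $\wt(Q)_t = |A_t|$.
\item The insertion tableau $P^{(t)}$ of $A_1 \cdots A_t$ has shape $\lambda^{(t)}(Q)$.
\item The row reading word of $P^{(t)}$ has the same Demazure product as the reverse of $A_1 \cdots A_t$.
\end{enumerate}
\end{thm}

The \defn{Plancherel--Hecke measure} $\mu_{n,q}$ is the distribution of the shape of $H(M)$ for a uniformly random word $M$. Thus, $q^n \mu_{n,q}(\lambda)$ is $|\Inc^q(\lambda)|$ times the number of tableaux in $\svssyt^n(\lambda)$ that use each letter once. This number is invariant under conjugating $\lambda$, so it does not matter that~\cite{TY11} inserts by rows.

\subsection{Dual RSK}

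Fix $M \in \Mat_{n,q}$. Let $U(m)$ be the Schensted row insertion tableau of the word $C_1 C_2 \cdots C_m$, and let $\kappa(t,m)$ be the shape formed by its entries that are at most $t$. Then $\kappa(t,m)$ is the shape assigned by D.~Knuth's \defn{dual RSK}~\cite{Knuth70} to the first $t$ rows and first $m$ columns of $M$. Call a set of $1$'s in $M$ a \defn{chain} if its column indices strictly increase while its row indices weakly increase. By Greene's theorem~\cite{Greene74},
\begin{equation}
\label{eq:greene}
\kappa_1(t,m) + \dots + \kappa_i(t,m) = \text{the largest number of $1$'s covered by $i$ chains in } [t] \times [m].
\end{equation}
Dual RSK is a bijection from $\Mat_{t,m}$ to pairs of semistandard tableaux of conjugate shapes $\kappa$ and $\kappa'$, with entries in $[t]$ and $[m]$ respectively.

Inserting a decreasing word into a row bumps out a decreasing word. Put $C_m^{(0)} = C_m$, and let $C_m^{(i)}$ be the word bumped from row $i$ of $U(m-1)$ by $C_m^{(i-1)}$. Let $\gamma_i(t,m)$ be $1$ if $t$ occurs in $C_m^{(i)}$, and $0$ otherwise. The following local rule is standard (see, \textit{e.g.},~\cite{Kra06}); we include a proof to fix conventions.

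\begin{lemma}
\label{lem:local}
Fix $i \geq 1$, $t \in [n]$, and $m \in [q]$, and write
\begin{align*}
a &= \kappa_i(t-1,m-1), & b &= \kappa_i(t,m-1), & u &= \gamma_{i-1}(t,m), \\
c &= \kappa_i(t-1,m), & d &= \kappa_i(t,m), & v &= \gamma_i(t,m).
\end{align*}
Then $a \leq b$, both $c-a$ and $d-b$ lie in $\{0,1\}$, and
\begin{equation}
\label{eq:local}
d = \max(c, b+u), \qquad\qquad d - c = b - a + u - v .
\end{equation}
In particular, $a + v \leq c$.
\end{lemma}

\begin{proof}
Clearly $a \leq b$. The second equation in~\eqref{eq:local} counts the copies of $t$ in row $i$ before and after the insertion.

Let $R$ be row $i$ of $U(m-1)$. The letters of $C_m^{(i-1)}$ exceeding $t$ are inserted first and do not affect the entries at most $t$. Let $x$ be the first inserted letter with $x \leq t$, if there is one. Every later letter bumps an entry that is at most $x$, so it does not change the number of entries at most $t$. Hence $d - b \in \{0,1\}$, and $d = b+1$ exactly when $x$ exists and $R$ has no entry in $(x,t]$. The same description, with $t-1$ in place of $t$, applies to $c-a$.

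If $u = 1$, then $x = t$ and $d = b+1 \geq a+1 \geq c$. If $u = 0$ and $c = a$, then $x$ does not exist or $R$ has an entry in $(x,t-1]$, so $d = b \geq c$. Finally, suppose $u = 0$ and $c = a+1$. Then $d = b+1 = c$ if $b = a$, while $d = b \geq c$ if $b > a$. This proves the first equation. Together, the two equations give $a + v = \min(c,b+u) \leq c$.
\end{proof}

\section{Delayed RSK}
\label{sec:delayed}

We now stop the $i$-th row of dual RSK after it has received $q+1-i$ columns.

\begin{dfn}
\label{def:delayed}
For $M \in \Mat_{n,q}$, $0 \leq t \leq n$, and $0 \leq m \leq q$, define
\[
\lambda_i(t,m) = \begin{cases} \kappa_i(t,m+1-i) & \text{if } i \leq m, \\ 0 & \text{if } i > m. \end{cases}
\]
Let $P$ be the tableau with $m$ in each box of $\lambda(n,m)/\lambda(n,m-1)$. Let $Q$ be the set-valued tableau given by
\[
\lambda^{(t)} = \lambda(t,q), \qquad\qquad v_i^{(t)} = \gamma_i(t,q+1-i) \quad (i \leq q),
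\]
with $v_i^{(t)} = 0$ for $i > q$. The \defn{delayed RSK} image of $M$ is $\Delta(M) = (P,Q)$.
\end{dfn}

In the notation of $\rd(Q)$, this says that
\begin{equation}
\label{eq:rows}
R_i = \text{row $i$ of } U(q+1-i), \qquad\qquad D_i = C^{(i)}_{q+1-i}.
\end{equation}

\begin{lemma}
\label{lem:well_defined}
We have $\Delta(M) \in \TT_{n,q}$, and $\wt(Q)_t = |A_t|$ for all $t \in [n]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $\lambda_i(t,m) - \lambda_i(t,m-1) \in \{0,1\}$. For $i < m$, we also have
\[
\lambda_{i+1}(t,m) = \kappa_{i+1}(t,m-i) \leq \kappa_i(t,m-i) = \lambda_i(t,m-1).
\]
Hence each $\lambda(t,m)$ is a partition, and $\lambda(t,m)/\lambda(t,m-1)$ has at most one box in each row and each column. So $P \in \Inc^q(\lambda(n,q))$.

Next, fix $i \leq q$ and apply Lemma~\ref{lem:local} with $m = q+1-i$. Since $U(m-1)$ is semistandard, we have $\lambda^{(t)}_{i+1} = \kappa_{i+1}(t,m-1) \leq a$. Therefore
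\[
\lambda^{(t)}_{i+1} + v_i^{(t)} \leq a + v \leq c = \lambda_i^{(t-1)},
\]
which is~\eqref{eq:marked}. So $Q \in \svssyt^n(\lambda(n,q))$.

Finally, fix $t$ and let $\sigma_i = \sum_{m \leq q-i} \gamma_i(t,m)$. Summing the second equation of~\eqref{eq:local} over $m \in [q+1-i]$ gives
\[
\lambda_i^{(t)} - \lambda_i^{(t-1)} + v_i^{(t)} = \sigma_{i-1} - \sigma_i .
\]
The left side is the number of boxes in row $i$ of $Q$ containing $t$. Summing over $i \in [q]$ gives $\wt(Q)_t = \sigma_0 - \sigma_q = |A_t|$.
\end{proof}

\begin{ex}
Let $q = 3$ and let $M$ be the word $23312$. Then $C_1 = 4$, $C_2 = 51$, and $C_3 = 32$. The first row is successively $4$, $15$, and $12$, and it bumps the words $\emptyset$, $4$, and $53$. The second row receives only the first two of these words. Thus $R_1 = 12$, $D_1 = 53$, $R_2 = 4$, and
\[
\ytableausetup{boxsize=2.4em}
\Delta(M) = \left( \raisebox{6pt}{$\ytableaushort{12,3}$}\,, \; \raisebox{6pt}{$\ytableaushort{1{2,\!3,\!5},4}$} \right).
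\]
\end{ex}

\begin{thm}
\label{thm:bijection}
Delayed RSK is a bijection $\Delta \colon \Mat_{n,q} \to \TT_{n,q}$.
\end{thm}

\begin{proof}
The two sets have the same finite cardinality by Theorem~\ref{thm:hecke}. So it suffices to recover $M$ from $(P,Q)$.

We first note that in Lemma~\ref{lem:local}, the numbers $b,c,d,v$ determine $u$ and $a$. If $d > c$, then $u = d-b$ by the first equation of~\eqref{eq:local}. If $d = c = b$, then $u = 0$ by the same equation. Otherwise $d = c > b$. Then $b < c \leq a+1 \leq b+1$ forces $a = b$, and the second equation gives $u = v$. In each case, the second equation then gives $a$.

We claim that $(P,Q)$ determines $\gamma_i(t,m)$ for all $t \in [n]$ and $m \leq q-i$. We use downward induction on $i$; for $i = q$ there is nothing to prove. Assume the claim for some $i \geq 1$. The markings of $Q$ supply $\gamma_i(t,q+1-i)$, so we know $\gamma_i$ on the whole rectangle $[n] \times [q+1-i]$. Moreover, $P$ gives $\kappa_i(n,m)$ for all $0 \leq m \leq q+1-i$, and $Q$ gives $\kappa_i(t,q+1-i)$ for all $0 \leq t \leq n$. Now visit the positions $(t,m)$ of the rectangle in decreasing lexicographic order. At each position $b,c,d,v$ are known, so we obtain $a = \kappa_i(t-1,m-1)$ and $u = \gamma_{i-1}(t,m)$. This proves the claim for $i-1$. For $i = 0$, the claim says that $(P,Q)$ determines $M$.
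\end{proof}

Give $\Mat_{n,q}$ the crystal structure of the words $C_1 C_2 \cdots C_q$. This is the $q$-th tensor power of the crystal of the exterior algebra of $\CC^n$. Let the crystal operators act on $(P,Q) \in \TT_{n,q}$ by fixing $P$ and acting on $Q$ as in~\cite{MPS21}.

\begin{thm}
\label{thm:crystal}
The bijection $\Delta$ is an isomorphism of $\fsl_n$-crystals.
\end{thm}

\begin{proof}
Let $R$ be a weakly increasing word and $C$ a decreasing word. Suppose that inserting $C$ into the row $R$ leaves the row $R'$ and bumps the word $C'$. Then the insertion tableau of $RC$ is the hook with reading word $C'R'$. Since insertion commutes with the crystal operators, so does the replacement $R \otimes C \mapsto C' \otimes R'$. Moreover, the lengths of $C'$ and $R'$ are constant on each connected component.

For $i = 1, \dotsc, q$ in turn, use these replacements to move an initially empty row from left to right through $C_1^{(i-1)} \otimes \dots \otimes C_{q+1-i}^{(i-1)}$. By~\eqref{eq:rows}, the result of the $i$-th pass is
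\[
C_1^{(i)} \otimes \dots \otimes C_{q-i}^{(i)} \otimes D_i \otimes R_i .
\]
Hence $M \mapsto D_q \otimes R_q \otimes \dots \otimes D_1 \otimes R_1$ is a composition of maps that each act on two adjacent tensor factors and commute with the crystal operators. By the description of the crystal in terms of $\rd(Q)$, the map $M \mapsto Q$ commutes with the crystal operators. The lengths of the intermediate rows are the numbers $\kappa_i(n,m)$ that define $P$, and they are constant on each component. So $P$ is unchanged.
\end{proof}

By~\eqref{eq:greene}, the length of row $i$ of $\Delta(M)$ is the gain from using $i$ chains instead of $i-1$ in the first $q+1-i$ columns of $M$. We now transfer this description to Hecke insertion.

\begin{cor}
\label{cor:law}
The map $\Theta = \Delta^{-1} \circ H$ is a permutation of $\Mat_{n,q}$ that preserves every row sum. Consequently, suppose $M$ is a random matrix such that the probability of each outcome depends only on its row sums. Then $H(M)$ and $\Delta(M)$ have the same distribution. In particular, if $\lambda^H(t)$ is the shape obtained by Hecke inserting the first $t$ rows of $M$, then the arrays
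\[
\bigl( \lambda_i^H(t) \bigr)_{i \in [q],\, t \in [n]} \qquad \text{and} \qquad \bigl( \kappa_i(t,q+1-i) \bigr)_{i \in [q],\, t \in [n]}
\]
have the same joint distribution.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:hecke}(1), Lemma~\ref{lem:well_defined}, and Theorem~\ref{thm:bijection}. Hence $\Theta(M)$ has the same distribution as $M$, and $H(M) = \Delta(\Theta(M))$. The last statement follows from Theorem~\ref{thm:hecke}(2) and Definition~\ref{def:delayed}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:local} gives $0 \leq \kappa_i(n,q) - \kappa_i(n,q+1-i) \leq i-1$. So any fixed number of top rows of the Hecke shape can be coupled with those of the dual RSK shape up to a bounded error. They therefore have the same joint fluctuations on every scale that tends to infinity.
\end{remark}

\section{Limit shapes}
\label{sec:limit}

Let $M$ be a random matrix as in Corollary~\ref{cor:law}, and let $\lambda$ be the shape of $H(M)$. Fix $i,j \in [q]$ and put $m = q+1-i$. The partition $\kappa = \kappa(n,m)$ has at most $m$ columns, and we encode it by the \defn{particles}
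\[
\ell_k = \kappa'_k + m - k \qquad (1 \leq k \leq m).
\]
For $j \leq m$, the box $(i,j)$ lies in $\kappa$ exactly when $\ell_j \geq i+m-j = q+1-j$. Since the particles decrease, Corollary~\ref{cor:law} gives
\begin{equation}
\label{eq:box}
\PP\bigl( (i,j) \in \lambda \bigr) = \PP\bigl( \text{at least $j$ of the $q+1-i$ particles are at least } q+1-j \bigr).
\end{equation}
For $j > m$, both sides are zero. In the cases below, the particles form an orthogonal polynomial ensemble.

\subsection{Orthogonal polynomial ensembles}

Let $w$ be a probability distribution on $\ZZ_{\geq 0}$ with finite moments. Its orthonormal polynomials satisfy a recurrence
\[
\xi \, p_k(\xi) = a_{k+1} p_{k+1}(\xi) + b_k p_k(\xi) + a_k p_{k-1}(\xi).
\]
The \defn{$m$-point ensemble} of $w$ gives $\ell_1 > \dots > \ell_m$ probability proportional to $\prod_{j<k} (\ell_j - \ell_k)^2 \prod_k w(\ell_k)$. It is the determinantal point process whose kernel is the orthogonal projection of $L^2(w)$ onto the span of $p_0, \dotsc, p_{m-1}$; see, \textit{e.g.},~\cite{Johansson01}. The next lemma is known; the limit is that of A.~Kuijlaars--W.~Van Assche~\cite{KV99}, and the argument follows A.~Hardy~\cite{Hardy15}.

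\begin{lemma}
\label{lem:ope}
Let $w$ and $m$ depend on $q$, with $m/q \to \eta > 0$. Suppose that for some $\epsilon > 0$ there are continuous functions $a,b$ on $[0,\eta+\epsilon]$ such that $a_k/q - a(k/q)$ and $b_k/q - b(k/q)$ tend to $0$ uniformly for $k \leq (\eta+\epsilon)q$. Then $q^{-1} \sum_k \delta_{\ell_k/q}$ converges weakly in probability to the image of the measure $ds \, d\theta / 2\pi$ on $[0,\eta] \times [0,2\pi]$ under
\[
(s,\theta) \longmapsto b(s) + 2a(s) \cos\theta .
\]
\end{lemma}

\begin{proof}
Let $J$ be the tridiagonal matrix of multiplication by $\xi$ in the basis $(p_k)$, and let $S_r = \sum_k \ell_k^r$. The formulas for the first two moments of a determinantal process give
\[
\mathbb{E}\, S_r = \sum_{k<m} (J^r)_{kk}, \qquad\qquad \operatorname{Var} S_r = \sum_{k < m \leq l} \bigl( (J^r)_{kl} \bigr)^2 .
\]
The second sum has at most $r^2$ nonzero terms, each of size $O(q^{2r})$. So the variance of $q^{-r-1} S_r$ tends to $0$. The entry $(J^r)_{kk}$ is a sum over walks of length $r$ from $k$ to itself with steps $0, \pm 1$. Hence, uniformly for $r \leq k < m$,
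\[
q^{-r} (J^r)_{kk} = \frac{1}{2\pi} \int_0^{2\pi} \bigl( b(k/q) + 2a(k/q) \cos\theta \bigr)^r d\theta + o(1).
\]
Summing over $k$ shows that each moment converges in probability to the corresponding moment of the stated measure. This measure has compact support, so weak convergence in probability follows.
\end{proof}

If $a(s) > 0$ for almost all $s$, then the limit measure has no atoms. In that case the mass of each half-line also converges in probability.

\subsection{Random words}

For $u,v \geq 0$ and $\tau > 0$, let $\mathcal{A}_\tau(u,v)$ be the area of the union of two discs in the plane that have areas $u$ and $v$ and whose centers are $\sqrt{\tau/\pi}$ apart.

Fix $v \in (0,1)$. The function $u \mapsto \mathcal{A}_\tau(u,v)$ is continuous, equals $v$ at $u = 0$, and is at least $1$ at $u = 1$. It is constant while the first disc lies inside the second, and strictly increasing afterwards. So for each $y \in (0,1)$, there is a unique $\omega_\tau(y) \in [0,1)$ such that
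\[
\mathcal{A}_\tau\bigl( 1 - \omega_\tau(y), 1-y \bigr) = 1 .
\]

\begin{thm}
\label{thm:discs}
Let $\lambda$ have the Plancherel--Hecke distribution $\mu_{n,q}$, where $q \to \infty$ and $n/q^2 \to \tau \in (0,\infty)$. For $(x,y) \in (0,1)^2$, we have
\[
\PP\Bigl( \bigl( \lceil yq \rceil, \lceil xq \rceil \bigr) \in \lambda \Bigr) \longrightarrow
\begin{cases}
1 & \text{if } \mathcal{A}_\tau(1-x,1-y) > 1, \\
0 & \text{if } \mathcal{A}_\tau(1-x,1-y) < 1.
\end{cases}
\]
Hence $\lambda_{\lceil yq \rceil}/q \to \omega_\tau(y)$ in probability for every $y \in (0,1)$.
\end{thm}

\begin{proof}
First suppose that the length of the word is itself random, with a Poisson distribution of mean $\tau q^2$. Equation~\eqref{eq:box} still holds, by conditioning on the length. Let $i = \lceil yq \rceil$, $j = \lceil xq \rceil$, $m = q+1-i$, and $T = \tau q$.

The letters at most $m$ form a uniformly random word in $[m]$ whose length is Poisson of mean $mT$. By dual RSK, its shape is $\kappa$ with probability
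\[
e^{-mT} \, T^{|\kappa|} \, \frac{f^{\kappa}}{|\kappa|!} \, s_{\kappa'}(1^m),
\]
where $f^\kappa$ counts standard tableaux. We have $f^\kappa/|\kappa|! = \prod_{k<l} (\ell_k - \ell_l) / \prod_k \ell_k!$, and $s_{\kappa'}(1^m)$ is proportional to $\prod_{k<l} (\ell_k - \ell_l)$. So the particles form the $m$-point ensemble of the Poisson distribution of mean $T$, as in~\cite{Johansson01}. The orthonormal polynomials are the Charlier polynomials, for which $a_k = \sqrt{kT}$ and $b_k = k+T$. Thus Lemma~\ref{lem:ope} applies with
\[
\eta = 1-y, \qquad a(s) = \sqrt{s\tau}, \qquad b(s) = s + \tau .
\]

Put $z = \sqrt{s/\pi}\, e^{\mathrm{i}\theta} \in \CC$ and $z_0 = -\sqrt{\tau/\pi}$. The measure $ds\,d\theta/2\pi$ becomes area on the disc $B$ of area $1-y$ centered at $0$, and
\[
b(s) + 2a(s)\cos\theta = \pi \, |z - z_0|^2 .
\]
This exceeds $1-x$ exactly when $z$ lies outside the closed disc $B'$ of area $1-x$ centered at $z_0$. Let $N$ be the number of particles that are at least $q+1-j$. Then, in probability,
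\[
\frac{N}{q} \longrightarrow \area(B \setminus B') = \mathcal{A}_\tau(1-x,1-y) - (1-x).
\]
Since $j/q \to x$, we get $(N-j)/q \to \mathcal{A}_\tau(1-x,1-y) - 1$. By~\eqref{eq:box}, this proves the first assertion for words of Poisson length.

For words of length $n$, choose $\tau' < \tau < \tau''$ so close to $\tau$ that the strict inequality for $\mathcal{A}_\tau(1-x,1-y)$ persists for both. Independent Poisson variables with means $\tau' q^2$ and $\tau'' q^2$ lie below and above $n$, respectively, with probability tending to $1$. The Hecke shapes of the prefixes of a word are nested, so the first assertion follows. The second assertion follows by taking $x$ on either side of $\omega_\tau(y)$.
\end{proof}

\begin{ex}
When the boundary circles cross, the lengths $\sqrt{1-x}$, $\sqrt{1-y}$, $\sqrt\tau$ form a triangle. Let $\theta_1$ and $\theta_2$ be its angles opposite the sides $\sqrt{1-y}$ and $\sqrt{1-x}$, respectively. The limit curve is then
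\[
(1-x)(\pi - \theta_1) + (1-y)(\pi - \theta_2) + \sqrt{\tau(1-x)}\, \sin\theta_1 = \pi .
\]
For $\tau \leq 1$, it meets each axis at $2\sqrt\tau - \tau$, where the smaller disc becomes internally tangent to the larger. This agrees with the length of the first row found in~\cite{TY11}.

A point with $x+y = 1$ lies on the curve exactly when the discs do not overlap, that is, when $\sqrt x + \sqrt y \leq \sqrt\tau$. So for $1 < \tau < 2$, the curve consists of two segments of the line $x+y = 1$ joined by an arc. For $\tau \geq 2$, we have $\omega_\tau(y) = 1-y$. In particular, the first row becomes full at $n \approx q^2$, but the staircase is not filled until $n \approx 2q^2$.
\end{ex}

Let $\Omega \colon (0,\infty) \to [0,2)$ be the Logan--Shepp--Vershik--Kerov curve in row coordinates. It is continuous and vanishes on $[2,\infty)$. By~\cite[Thm.~3]{Biane01}, if $N \to \infty$ and $\sqrt N/m \to 0$, then the RSK shape of a uniformly random word of length $N$ in $[m]$, divided by $\sqrt N$, converges in probability to $\Omega$. The curve is symmetric under conjugation, so the same is true of dual RSK.

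\begin{thm}
\label{thm:regimes}
Let $\lambda$ have distribution $\mu_{n,q}$, where $n,q \to \infty$.
\begin{enumerate}
\item If $n/q^2 \to 0$, then $\lambda_{\lceil y\sqrt n \rceil}/\sqrt n \to \Omega(y)$ in probability for every $y > 0$.
\item If $n/q^2 \to \infty$, then $\lambda_{\lceil yq \rceil}/q \to 1-y$ in probability for every $y \in (0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
For~(1), let $i = \lceil y\sqrt n \rceil$ and $m = q+1-i$, so that $m/q \to 1$. By Corollary~\ref{cor:law}, $\lambda_i$ is distributed as the $i$-th row of the dual RSK shape of the subword of letters at most $m$. The length $N$ of this subword satisfies $N/n \to 1$ in probability, and given $N$ the subword is uniform. Since $\sqrt N/m \leq \sqrt n/m \to 0$, Biane's theorem applies.

For~(2), the shape $\lambda$ lies inside the staircase and eventually contains the shape of the first $2q^2$ letters. Now apply Theorem~\ref{thm:discs} with $\tau = 2$.
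\end{proof}

\subsection{Random matrices}

Now let the entries of $M \in \Mat_{n,q}$ be independent, each equal to $1$ with probability $p \in (0,1)$. By Theorem~\ref{thm:hecke}, the shape of $H(M)$ has distribution
\begin{equation}
\label{eq:howe}
\PP(\lambda) = (1-p)^{nq} \, |\Inc^q(\lambda)| \; \G_\lambda(z,\dotsc,z), \qquad z = \frac{p}{1-p},
\end{equation}
with $n$ variables. For $p = 1/2$, Theorem~\ref{thm:crystal} identifies this with the proportion of the tensor power $\Mat_{n,q}$ that lies in copies of $\svssyt^n(\lambda)$.

\begin{thm}
\label{thm:caps}
Let $\lambda$ have distribution~\eqref{eq:howe}, where $p$ is fixed, $q \to \infty$, and $n/q \to \nu \in (0,\infty)$. Let $(x,y) \in (0,1)^2$ with $y < \nu$. On a round sphere of total area $1+\nu-y$, take two caps of areas $1-x$ and $1-y$ whose centers are at angular distance $\vartheta = 2\arcsin\sqrt p$. The probability that $(\lceil yq \rceil, \lceil xq \rceil) \in \lambda$ tends to $1$ if the union of the caps has area more than $1$, and to $0$ if it has area less than $1$.
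\end{thm}

\begin{proof}
Let $i,j,m$ be as in the proof of Theorem~\ref{thm:discs}, and put $K = n+m-1$. Then $K/q \to \sigma := 1+\nu-y$. By dual RSK, we have $\kappa(n,m) = \kappa$ with probability proportional to $z^{|\kappa|} s_\kappa(1^n) s_{\kappa'}(1^m)$. Apply the Weyl dimension formula to both factors, and note that the numbers $K - (\kappa_k + n - k)$ for $k \in [n]$ are the complement of the particles in $\{0,\dotsc,K\}$. This shows that the particles form the $m$-point ensemble of the binomial distribution $\binom{K}{\xi} p^\xi (1-p)^{K-\xi}$; see also~\cite{Johansson01}. The orthonormal polynomials are the Krawtchouk polynomials, for which
\[
a_k = \sqrt{p(1-p)k(K+1-k)}, \qquad\qquad b_k = p(K-k) + (1-p)k .
\]
So Lemma~\ref{lem:ope} applies with $\eta = 1-y$ and
\[
a(s) = \sqrt{p(1-p)s(\sigma-s)}, \qquad\qquad b(s) = p(\sigma-s) + (1-p)s .
\]

On a sphere of area $\sigma$, a cap of angular radius $\varphi$ has area $\sigma \sin^2(\varphi/2)$. Send $(s,\theta)$ to the point with longitude $\theta$ and polar angle $\varphi$, where $s = \sigma\sin^2(\varphi/2)$. Then $ds\,d\theta/2\pi$ becomes area on the polar cap $B$ of area $1-y$. Let $\psi$ be the angular distance from this point to the point $z_0$ with longitude $\pi$ and polar angle $\vartheta$. The spherical law of cosines gives $\cos\psi = \cos\varphi\cos\vartheta - \sin\varphi\sin\vartheta\cos\theta$. Since $p = \sin^2(\vartheta/2)$, this is equivalent to
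\[
\sigma \sin^2(\psi/2) = b(s) + 2a(s)\cos\theta .
\]
Let $B'$ be the cap of area $1-x$ centered at $z_0$. It follows that the number of particles that are at least $q+1-j$, divided by $q$, converges in probability to
\[
\area(B \setminus B') = \area(B \cup B') - (1-x).
\]
We conclude by~\eqref{eq:box}, as before.
\end{proof}

\section{The oriented swap process}
\label{sec:swap}

Attach an independent Poisson clock of rate $1$ to each letter of $[q]$. The \defn{oriented swap process}~\cite{AHR09} is the Demazure product $w \in S_{q+1}$ of the word of rings so far. Say that $w$ is \defn{finished at $k$} if its first $k$ entries are the $k$ largest values. Each swap of positions $k$ and $k+1$ changes the set of the first $k$ entries, and no other swap does. No such swap is possible once $w$ is finished at $k$. So the time $U_k$ at which $w$ becomes finished at $k$ is the time of the last swap of positions $k$ and $k+1$.

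\begin{lemma}
\label{lem:corner}
The Demazure product of a word in $[q]$ is finished at $k$ if and only if its Hecke insertion tableau $P$ contains the box $(k,q+1-k)$.
\end{lemma}

\begin{proof}
Let $m = q+1-k$ and $u = [m+1,\dotsc,q+1,1,\dotsc,m]$. A permutation $w$ is finished at $k$ exactly when $w \geq u$ in Bruhat order. By Theorem~\ref{thm:hecke}(3) and~\cite[Lemma~3.4]{KM04}, this holds exactly when the row reading word of $P$ has a subword that is a reduced word for $u^{-1}$.

The reduced words for $u^{-1}$ are obtained by listing the pairs $(r,c) \in [k] \times [m]$ so that $(r,c)$ precedes $(r,c+1)$ and $(r+1,c)$ precedes $(r,c)$, and then replacing each $(r,c)$ by the letter $r+c-1$. If $P$ contains $(k,m)$, then its entry in each box $(r,c) \in [k] \times [m]$ is forced to be $r+c-1$, since its entries are at most $q$. These entries give the required subword.

Conversely, suppose the subword exists, and consider the boxes of $P$ that it uses. An entry that is larger and later in the reading word lies in a column strictly to the right. So the box used for $(k,m)$ is in column at least $m$. An entry that is smaller and later lies in a strictly higher row. So the box used for $(k,m)$ is in row at least $k$. Hence $P$ contains $(k,m)$.
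\end{proof}

\begin{thm}
\label{thm:swap}
Let $M$ be a word of length $n$ in $[q]$, and let $t \in [n]$ and $k \in [q]$. The Demazure product of the first $t$ letters of $M$ is finished at $k$ if and only if the first $t$ letters of the word $\Theta(M)$ contain $k$ disjoint copies of the subsequence $1, 2, \dotsc, q+1-k$.
\end{thm}

\begin{proof}
Let $m = q+1-k$, and compute $\kappa$ from $\Theta(M)$. By Lemma~\ref{lem:corner} and the identity $H(M) = \Delta(\Theta(M))$, the first condition says that $\kappa_k(t,m) \geq m$. Since $\kappa_1(t,m) \leq m$, this is equivalent to $\kappa_1(t,m) + \dots + \kappa_k(t,m) = km$. By~\eqref{eq:greene}, this is the second condition.
\end{proof}

Let $L(k,m)$ be the \defn{last passage time} from $(1,1)$ to $(k,m)$ with independent exponential weights $E_{k,m}$ of mean $1$. That is, $L(k,m) = \max\bigl( L(k-1,m), L(k,m-1) \bigr) + E_{k,m}$, with $L(k,0) = L(0,m) = 0$.

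\begin{cor}[{\cite{Zhang23}, conjectured in~\cite{BCGR22}}]
The vectors $(U_k)_{k \in [q]}$ and $\bigl( L(k,q+1-k) \bigr)_{k \in [q]}$ have the same distribution.
\end{cor}

\begin{proof}
Let $V(k,m)$ be the first time at which the word of rings contains $k$ disjoint copies of $1,\dotsc,m$. Given the times of the rings, the letters are independent and uniform, and $\Theta$ permutes the words of each length. So Theorem~\ref{thm:swap} shows that $(U_k)_k$ has the same distribution as $\bigl( V(k,q+1-k) \bigr)_k$.

Disjoint copies can be sorted so that the $r$-th copy uses the $r$-th of the chosen occurrences of each letter. Hence, by induction, $V(k,m)$ is the first ring of clock $m$ after $\max\bigl( V(k-1,m), V(k,m-1) \bigr)$. These are the departure times from a line of queues with exponential servers. By the memoryless property, the waiting times for these rings are independent exponentials of mean $1$. So $V$ has the same distribution as $L$.
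\end{proof}

Corollary~\ref{cor:law} extends this identity from the $q$ outer corners to the creation times of all boxes of the staircase. We end with two problems that our methods do not resolve.

\begin{prob}
Describe the permutation $\Theta$ directly, without passing through tableaux.
\end{prob}

By Theorem~\ref{thm:crystal}, a solution would give explicit crystal operators on decreasing factorizations that commute with Hecke insertion, as requested in~\cite[Sec.~5]{MPS21}.

\begin{prob}
Let $\lambda$ and $\mu$ be large partitions with at most $n$ rows, and write $\G_\lambda \G_\mu = \sum_\nu C_{\lambda\mu}^\nu \G_\nu$. Determine the typical shape of $\nu$ when it is weighted by $C_{\lambda\mu}^\nu \G_\nu(1^n)$.
\end{prob}

\end{document}
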